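\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\begin{document}
\title{The number of $k$-threshold functions on a planar grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the subsets of a rectangular grid which can be cut out by $k$ half-planes. We give an explicit asymptotic formula for every fixed $k$ and, on the $n\times n$ grid, the logarithmic asymptotics for growing $k$. We also show that almost every convex subset of that grid needs $(\rho+o(1))n^{2/3}$ half-planes, for a constant $\rho$. Asymptotic formulas were previously obtained for $k=1$ by Koplowitz, Lindenbaum and Bruckstein in 1990 and by Acketa and \v{Z}uni\'c in 1991, and for $k=2$ by Zamaraeva and \v{Z}uni\'c in 2021.
\end{abstract}

\section{Introduction}
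Threshold functions on a grid are the digital images of half-planes, and their conjunctions are the digital images of convex polygons. Both are studied in digital geometry and in learning theory. Let
\[G=\{0,\ldots,m-1\}\times\{0,\ldots,n-1\},\qquad m\geq n\geq 2,\qquad N=mn.\]
A set $X\subseteq G$, or its indicator function, is {\it $k$-threshold} if $X$ is the intersection of $G$ with at most $k$ half-planes. We denote the number of such sets by $t_k(m,n)$.

The case $k=1$ is well understood:
\[t_1(m,n)\sim \frac{6}{\pi^2}\,m^2n^2\]
as $n\to\infty$ \cite{klb,az}; see \cite{alek,hm} for an exact formula and better error terms. At the other extreme, for large $k$ we obtain all {\it convex} subsets of $G$, that is, those with $X=G\cap{\rm conv}\,X$. For $m=n$, the logarithm of their number is asymptotic to $12(\zeta(3)/(4\zeta(2)))^{1/3}n^{2/3}$, by the work of B\'ar\'any, Vershik and Sinai \cite{bar,ver,sin}. Bureaux and Enriquez \cite{be} counted convex lattice chains with a given number of vertices. This is a different parameter: a set cut out by one half-plane may have arbitrarily many vertices.

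In \cite{zz1,zz2}, Zamaraeva and \v{Z}uni\'c described 2-threshold functions by pairs of primitive segments and proved that
\[t_2(m,n)\sim\frac{25}{12\pi^4}\,m^4n^4.\]
For $k\geq 3$ they obtained an upper bound. To our knowledge, the asymptotics has remained open for every $k\geq 3$.

Here we find it for all $k$. We count tuples of segments and then control the tuples which give the same set. This plan is that of \cite{zz2}; a similar one is used for rotation words in \cite{fj}. The new points are that repetitions force a degenerate corner, and that the tuples correspond to convex lattice polygons with some marked edges. The second fact allows $k$ to grow with $n$.

\section{Main statements}
The case of a fixed or slowly growing $k$ is settled by
\begin{theorem}\label{t:few}
For $m\geq n\geq 2$ and $1\leq k\leq (n/\log n)^{1/7}$ we have
\begin{equation}\label{e:main}
t_k(m,n)=2\left(\frac{6}{\pi^2}\right)^{k}\binom{4k-2}{2k-1}^{2}\frac{(mn)^{2k}}{(2k)!^{3}}
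\left(1+O\left(\frac{k^7\log n}{n}\right)\right),
\end{equation}
with an absolute implied constant.
\end{theorem}
The first coefficients are listed below; those for $k=1,2$ agree with the known formulas.

\begin{center}
\begin{tabular}{c|c|c|c|c}
$k$ & 1 & 2 & 3 & 4\\ \hline
\rule{0pt}{1.8em}$\displaystyle\lim \frac{t_k(m,n)}{(mn)^{2k}}$
& $\displaystyle\frac{6}{\pi^2}$
& $\displaystyle\frac{25}{12\,\pi^4}$
& $\displaystyle\frac{147}{2000\,\pi^6}$
& $\displaystyle\frac{20449}{43904000\,\pi^8}$
\end{tabular}
\end{center}

For larger $k$ we consider the square grid.
\begin{theorem}\label{t:many}
If $k\to\infty$ and $k=o(n^{2/3})$, then
\[t_k(n,n)=\left(\Big(\frac{24e^6}{\pi^2}+o(1)\Big)\frac{n^4}{k^6}\right)^{k}.\]
\end{theorem}

For a convex set $X\subseteq G$, let $r(X)$ be the least $k$ for which $X$ is $k$-threshold.
\begin{theorem}\label{t:crit}
There is a positive, convex, continuously differentiable function $\Psi$ on $\mathbb R$, given by \eqref{e:psi}, such that
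\[\frac{\log t_k(n,n)}{n^{2/3}}\to\inf_{\tau\leq 0}\big(\Psi(\tau)-\tau x\big)
\quad\mbox{if } n\to\infty \mbox{ and } \frac{k}{n^{2/3}}\to x\in(0,\infty).\]
Put $\rho=\Psi'(0)$. Then $0.94<\rho<1.19$, and for each $\varepsilon>0$ the proportion of convex subsets of the $n\times n$ grid with $|r(X)-\rho n^{2/3}|>\varepsilon n^{2/3}$ tends to zero.
\end{theorem}
The number $r(X)$ differs by at most 4 from the relaxation complexity of Kaibel and Weltge \cite{kw}, which is the least number of linear inequalities whose set of integer solutions is $X$. So, Theorem \ref{t:crit} also gives the typical relaxation complexity in the plane. For comparison, a typical convex subset has about $1.888\,n^{2/3}$ edges \cite{bar,sin}. We do not know a closed form for $\rho$.

The three proofs rely on a common coding, which we describe first.

\section{Convex sets and links}
A {\it link} is an ordered pair $(b,a)$ of points of $G$ such that the vector $a-b$ is primitive. For any distinct points $b,a$ of the plane, let $h(b,a)$ be the union of the open half-plane to the left of the oriented line $ba$ and the closed ray issuing from $a$ in the direction $a-b$. This set is convex and contains $a$ but not $b$. Its trace on $G$ is 1-threshold, as we see by turning the line slightly about the midpoint of $ab$.

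Two pairs $\ell,\ell'$ are {\it compatible} if both points of $\ell$ lie in $h(\ell')$ and both points of $\ell'$ lie in $h(\ell)$. A set $S$ of links {\it defines} the set
\[X(S)=G\cap\bigcap_{\ell\in S}h(\ell),\]
and $S$ is {\it proper} if its links are pairwise compatible. For two links this is the notion introduced in \cite{zz1}.

Let $c_k$ be the number of proper sets of $k$ links, with $c_0=1$, and let $u_k$ be the number of convex sets $X\neq\emptyset,G$ with $r(X)=k$. Then
\[t_k(m,n)=2+u_1+\cdots+u_k.\]
Non-constant threshold functions are in bijection with links \cite{klb} (see also \cite{zz1}), so that $u_1=c_1$.

To compare $u_k$ with $c_k$ in general, we use the greedy construction of a separating polygon. It is familiar in computational geometry \cite{ep}; for planar relaxation complexity see \cite{ahs}.

Fix a convex set $X\neq\emptyset,G$. For $\theta\in\mathbb R$, put ${\bf e}_\theta=(\cos\theta,\sin\theta)$, and let $L_\theta$ be the supporting line of $X$ with direction ${\bf e}_\theta$ which has $X$ on its left. If $a$ is the first point of $X$ on $L_\theta$, put $h_\theta=h(a-{\bf e}_\theta,a)$. We say that $\theta$ {\it excludes} a point $b$ if $b\notin h_\theta$.

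Let $b\in G\setminus X$. The arguments of the vectors $x-b$, $x\in X$, span an interval $[\gamma_1,\gamma_2]$ of length less than $\pi$. The point $b$ is strictly to the right of $L_\theta$ for $\gamma_2-\pi<\theta<\gamma_1$, and it lies on $L_\theta$ before $X$ for $\theta=\gamma_1$. No other direction excludes it. So, the numbers excluding $b$ form the intervals
\[(\gamma_2-\pi,\gamma_1]+2\pi j,\qquad j\in\mathbb Z.\]
We call them the {\it intervals of $b$}. Thus $r(X)$ is the least number of directions which, taken modulo $2\pi$, meet the intervals of all points of $G\setminus X$.

Let $g(\theta)$ be the least right end of such an interval contained in $(\theta,\infty)$. The map $g$ is nondecreasing, $g(\theta)>\theta$, and $g(\theta+2\pi)=g(\theta)+2\pi$. For an increasing sequence $(\theta_i)_{i\in\mathbb Z}$ unbounded in both directions,
\begin{equation}\label{e:meet}
(\theta_i) \mbox{ meets all the intervals}\iff \theta_{i+1}\leq g(\theta_i)\mbox{ for all } i.
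\end{equation}

The map $g$ takes finitely many values modulo $2\pi$. Hence the points which are periodic under $g$ modulo $2\pi$ form a nonempty discrete set $\cdots<p_{-1}<p_0<p_1<\cdots$, and $g$ is an increasing bijection of this set. So, there are integers $w,f\geq1$ with
\[g(p_i)=p_{i+w},\qquad p_i+2\pi=p_{i+f}.\]
An {\it orbit} of $X$ is a sequence $(\theta_i)_{i\in\mathbb Z}$ with $\theta_{i+1}=g(\theta_i)$, considered up to a shift of indices. Its terms lie in the images of all iterates of $g$ and are therefore among the $p_i$. Thus there are exactly $w$ orbits. Any two of them {\it interlace}: they can be indexed so that $\theta_i<\theta'_i<\theta_{i+1}$ for all $i$.

Given an orbit, let $a_i$ be the first point of $X$ on $L_{\theta_i}$. By the definition of $g$, some $b\in G\setminus X$ has an interval which ends at $\theta_i$ and lies in $(\theta_{i-1},\theta_i]$. This $b$ lies on $L_{\theta_i}$ before $a_i$. Let $b_i\in[b,a_i)$ be the lattice point just before $a_i$ on this line. Then $\ell_i=(b_i,a_i)$ is a link and $h(\ell_i)=h_{\theta_i}$. Each $h_\theta$ is convex and contains $a_i$, so every direction excluding $b_i$ also excludes $b$. Consequently,
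\begin{equation}\label{e:int}
\mbox{the interval of $b_i$ ending at $\theta_i$ lies in }(\theta_{i-1},\theta_i].
\end{equation}

\begin{lemma}\label{l:orbit}
If $r(X)=k$, then every orbit satisfies
\[\theta_{i+k-1}<\theta_i+2\pi\leq\theta_{i+k}.\]
Any $k$ consecutive links of the orbit define $X$, and any $k-1$ consecutive links form a proper set. If $\theta_{i+k}=\theta_i+2\pi$, then its $k$ links form a proper set.
\end{lemma}
{\sc Proof.} Suppose that $\theta_{i+j}\geq\theta_i+2\pi$. We claim that $\ell_i,\ldots,\ell_{i+j-1}$ define $X$. Each point of $G\setminus X$ has an interval with left end $\alpha\in[\theta_i,\theta_i+2\pi)$. By \eqref{e:meet}, this interval contains the first term of the orbit after $\alpha$, which is one of $\theta_{i+1},\ldots,\theta_{i+j}$. If that term is $\theta_{i+j}$, the interval also contains $\theta_i+2\pi$. This proves the claim, and in particular $k\leq\lceil f/w\rceil$.

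On the other hand, $k$ directions meeting all the intervals give, by \eqref{e:meet}, a number $\theta$ with $g^{sk}(\theta)\geq\theta+2\pi s$ for all $s\geq1$. If $p_i\geq\theta$, then $p_{i+skw}\geq\theta+2\pi s$ for all $s$, whence $kw\geq f$. So, $(k-1)w<f\leq kw$, which gives the inequalities.

Finally, if $\theta_{i+j}\leq\theta_i+2\pi$, then by \eqref{e:int} each of the points $b_{i+1},\ldots,b_{i+j}$ is excluded by only one of $\theta_{i+1},\ldots,\theta_{i+j}$, namely its own. The points $a_{i+1},\ldots,a_{i+j}$ belong to $X$. Hence these $j$ links are pairwise compatible. \hfill $\Box$

\begin{lemma}\label{l:proper}
If $S$ is a proper set of $k\geq1$ links, then $X=X(S)$ differs from $\emptyset$ and $G$, $r(X)=k$, and $S$ is the set of links of an orbit of $X$ with $\theta_{i+k}=\theta_i+2\pi$.
\end{lemma}
{\sc Proof.} Let $(b,a)\in S$ have direction $\theta$. Then $b\notin X$, and $a$ is the first point of $X$ on the supporting line $ba$, so that $h(b,a)=h_\theta$. The point $b$ is excluded by $\theta$ and not by the direction of any other link of $S$. So, the $k$ directions are distinct. List all their real values as an increasing sequence $(\theta_i)$. Each $(\theta_{i-1},\theta_i]$ then contains an interval, which gives $r(X)\geq k$ and $g(\theta_{i-1})\leq\theta_i$. The opposite inequalities hold because $S$ defines $X$, by \eqref{e:meet}. \hfill $\Box$

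\medskip
By Lemma \ref{l:proper}, a proper set is determined by $X(S)$ and the initial point of any one of its links. Together with Lemma \ref{l:orbit}, this gives
\begin{equation}\label{e:crude}
c_k/N\leq u_k\leq N^2c_{k-1}\qquad(k\geq1).
\end{equation}
These bounds suffice when $k$ is large. For Theorem \ref{t:few}, observe that a set with only one orbit has $w=1$ and $f=k$, and thus is defined by exactly one proper set. It remains to deal with sets having several orbits. Before that, we collect the known results that we need.

\section{Properties of lattice points and Farey series}
The first three claims are standard; for Farey series and coprime pairs see \cite{hw}. We write $|C|$ for the area of $C$ and $\varphi$ for Euler's function.
\begin{claim}\label{c:convex}
A convex set $C$ of diameter $O(m)$ contains $|C|/d^2+O(m/d+1)$ points of any translate of $d\mathbb Z^2$.
\end{claim}
\begin{claim}\label{c:farey}
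If $p/q<p'/q'$ are consecutive in the Farey series of order $H$, then $p'q-pq'=1$, and the next denominator is $\lfloor (H+q)/q'\rfloor q'-q$. The pair $(q,q')$ runs once through the coprime pairs in $[1,H]^2$ with $q+q'>H$.
\end{claim}
\begin{claim}\label{c:coprime}
If $F$ is Riemann integrable on $[0,1]^2$, then the sum of $F(q/H,q'/H)$ over the coprime pairs in $[1,H]^2$ is $(\frac6{\pi^2}\int F+o(1))H^2$. Also, $\sum_{s\geq1}\varphi(s)e^{-\beta s}\sim 6/(\pi^2\beta^2)$ as $\beta\to0$.
\end{claim}
We also use Valtr's theorem \cite{valtr} and the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{dz}.
\begin{claim}\label{c:valtr}
The probability that $s$ independent uniform points of a rectangle are in convex position is $\binom{2s-2}{s-1}^2/s!^2$.
\end{claim}
\begin{claim}\label{c:ge}
Let $Y_n$ be real random variables and let $v_n\to\infty$. Suppose that $v_n^{-1}\log\mathbb E e^{\tau Y_n}$ tends to a finite differentiable function $\Phi(\tau)$ on $\mathbb R$. Then $Y_n/v_n$ satisfies the large deviation principle with speed $v_n$ and rate function $I(x)=\sup_\tau(\tau x-\Phi(\tau))$.
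\end{claim}

\section{The case of several orbits}
In this section only, we rescale the two axes so that the convex hull of $G$ is the unit square $Q$. This reparametrizes the directions and does not affect links or interlacing. Every point of $Q$ is now within distance $\sqrt2/n$ of $G$.

Let $\ell$ and $\ell'=(b,a)$ be links with directions $\theta$ and $\theta+\gamma$, where $0<\gamma\leq2\pi$. Let $d$ be the distance from $b$ to the union of the line of $\ell$ and the boundary of $Q$. We say that $\ell'$ {\it leans} on $\ell$ if $d\gamma\leq18/n$.

\begin{lemma}\label{l:lean}
If $r(X)\geq2$, then of any two distinct orbits of $X$, at least one contains a link which leans on the preceding link.
\end{lemma}
{\sc Proof.} Merge the two orbits into one increasing sequence. Its gaps take finitely many values; take a smallest gap and the one after it. Exchanging the orbits if necessary, we get an index $i$ with
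\[0<\theta'_i-\theta_i\leq\theta_{i+1}-\theta'_i=\delta.\]
We show that $\ell_{i+1}$ leans on $\ell_i$. Here $\gamma=\theta_{i+1}-\theta_i\leq2\delta$, and $\gamma<2\pi$ by Lemma \ref{l:orbit}. We may assume that $d>0$.

Let $(\alpha,\theta_{i+1}]$ be the interval of $b=b_{i+1}$ ending at $\theta_{i+1}$. By \eqref{e:int}, $\theta_{i+1}-2\pi<\theta_i\leq\alpha$, so $b\in h_{\theta_i}$. Also $\alpha<\theta'_i$, since otherwise $\theta'_{i+1}=g(\theta'_i)\leq\theta_{i+1}$. Hence $\delta<\pi$, and $b$ is strictly to the right of $L_{\theta'_i}$.

Consider the open sector
\[W=\{b-s\,{\bf e}_\theta :\ 0<s<d,\ \theta'_i<\theta<\theta_{i+1}\}.\]
By the choice of $d$, it lies in $Q$ and strictly to the left of $L_{\theta_i}$. By the choice of its directions, it lies strictly to the left of $L_{\theta_{i+1}}$ and strictly to the right of $L_{\theta'_i}$. A point of $G\cap W$ would therefore have an interval containing $\theta'_i$ but neither $\theta_i$ nor $\theta_{i+1}$, contrary to \eqref{e:meet}. So, $G\cap W$ is empty.

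The sector $W$ contains an open disc of radius $\frac d2\sin\frac\delta2\geq d\delta/(2\pi)$. This radius is at most $\sqrt2/n$, and thus $d\gamma\leq4\sqrt2\,\pi/n<18/n$. \hfill $\Box$

\begin{lemma}\label{l:compare}
For $k\geq2$ we have
\[u_k=c_k+O\left(k\,c_{k-1}N^2\,\frac{\log n}{n}\right).\]
\end{lemma}
{\sc Proof.} First we count the links $(b,a)$ leaning on a given link. By Claim \ref{c:convex}, a convex subset of $Q$ of area $A$ contains $O(N(A+1/n))$ points of $G$. For $0\leq j\leq\log_2n+1$, there are thus $O(2^jN/n)$ points $b$ with $d\leq2^j/n$. If $j\geq1$ and $d>2^{j-1}/n$, then $a$ lies in a prescribed angle of size $O(2^{-j})$ with vertex $b$, and has $O(2^{-j}N)$ possible positions. For $j=0$ the same bound is trivial. Summing over $j$, we get $O(N^2\log n/n)$ links.

Let $B$ be the number of ways to choose a proper set of $k-1$ links, one of these links, and a link leaning on it. Then $B=O(kc_{k-1}N^2\log n/n)$. Let $u'$ be the number of sets with $r(X)=k$ and several orbits, and let $c'$ be the number of proper sets defining them. We have $u_k-c_k=u'-c'$.

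Each of these sets has an orbit in which some $\ell_{i+1}$ leans on $\ell_i$. By Lemma \ref{l:orbit}, it is defined by $\ell_{i+1}$ and the proper set $\{\ell_{i-k+2},\ldots,\ell_i\}$. So, $u'\leq B$. In the same way, at most $B$ of the proper sets come from an orbit with such a pair. By Lemma \ref{l:lean}, each $X$ has at most one other orbit. Hence $0\leq c'\leq u'+B$, and $|u'-c'|\leq B$. \hfill $\Box$

\section{The case of few half-planes}
We return to the original coordinates. Denote the main term in \eqref{e:main} by $M_k$, and put $M_0=1$. From its form,
\begin{equation}\label{e:ratio}
M_{k-1}=O(k^6N^{-2}M_k).
\end{equation}
Let $R=[-\frac12,m-\frac12]\times[-\frac12,n-\frac12]$, a rectangle of area $N$. We compare two measures on $R\times R$: the counting measure $\nu_1$ of links, and the measure $\nu_0$ equal to $6/\pi^2$ times Lebesgue measure.

\begin{lemma}\label{l:replace}
Let $E\subseteq R\times R$ be the set of pairs compatible with finitely many given pairs. Then $|\nu_1(E)-\nu_0(E)|\leq\eta$, where $\eta=CN^2\log n/n$ and $C$ is an absolute constant.
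\end{lemma}
{\sc Proof.} For fixed $b\neq x$, the points $a$ with $x\in h(b,a)$ form an open half-plane together with the segment $(b,x]$ of its boundary; for $b=x$ there are none. For fixed $a\neq x$, the points $b$ with $x\in h(b,a)$ form an open half-plane together with a ray of its boundary. All these sets are convex, as are the sets $h(\ell)$. So, the section $E_b=\{a:(b,a)\in E\}$ is convex for every $b$, and $E^a=\{b:(b,a)\in E\}$ is convex for all but finitely many $a$. (If no pairs are given, we take $E=R\times R$.)

Fix $b\in G$. There are $O(m)$ points $a\in G$ in the same row as $b$. For the other points, the greatest common divisor of the coordinates of $a-b$ is less than $n$. By M\"obius inversion and Claim \ref{c:convex}, the number of links $(b,a)\in E$ is
\[\sum_{d<n}\mu(d)\left(\frac{|E_b|}{d^2}+O\Big(\frac md\Big)\right)+O(m)=\frac6{\pi^2}|E_b|+O(m\log n).\]
Summing over $b$ and applying Claim \ref{c:convex} to $E^a$, we obtain
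\[\nu_1(E)=\frac6{\pi^2}\int_R\#(G\cap E^a)\,da+O(Nm\log n)=\nu_0(E)+O(Nm\log n).\]
It remains to note that $Nm=N^2/n$. \hfill $\Box$

\medskip
{\sc Proof of Theorem \ref{t:few}.} Let $W(i,j)$ be the measure, with respect to $\nu_1^i\times\nu_0^j$, of the set of $(i+j)$-tuples of pairwise compatible pairs. Then $W(k,0)=k!\,c_k$.

Pairs formed by $2k\geq4$ points in general position are pairwise compatible exactly when the points are in convex position and the pairs are alternate sides of their polygon, oriented counterclockwise. Each convex $2k$-gon gives $2\,k!$ such tuples. By Claim \ref{c:valtr},
\[W(0,k)=\left(\frac6{\pi^2}\right)^k\frac{2\,k!}{(2k)!}\,N^{2k}\,\frac{\binom{4k-2}{2k-1}^2}{(2k)!^2}=k!\,M_k.\]
The equality $W(0,k)=k!\,M_k$ also holds for $k=0,1$.

Lemma \ref{l:replace} gives $|W(i+1,j)-W(i,j+1)|\leq\eta W(i,j)$. By induction on $i$, using Pascal's rule,
\[|W(i,j)-W(0,i+j)|\leq\sum_{s=1}^i\binom is\eta^s\,W(0,i+j-s).\]
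Taking $i=k$, $j=0$ and using \eqref{e:ratio}, we get in the range of the theorem
\[|c_k-M_k|\leq\sum_{s=1}^k\frac{\eta^s}{s!}M_{k-s}\leq M_k\left(e^{O(k^6\log n/n)}-1\right)=O\left(M_k\frac{k^6\log n}{n}\right).\]
Now Lemma \ref{l:compare} and \eqref{e:ratio} give $u_k=M_k(1+O(k^7\log n/n))$. The same estimate holds for smaller indices, so that $2+u_1+\cdots+u_{k-1}=O(k^6N^{-2}M_k)$. This is absorbed in the error term. \hfill $\Box$

\section{Proper sets and lattice polygons}
From now on $m=n$. A {\it polygon} is the convex hull of at least two points of $G$. Its edges are oriented counterclockwise, and a segment has two opposite edges. An edge is {\it long} if it is not a primitive vector. A {\it marking} of a polygon is a choice of marked edges obeying the following rule:
\begin{quote}
an edge is unmarked if and only if the preceding edge is marked and primitive.
\end{quote}

\begin{lemma}\label{l:mark}
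The number of marked polygons with $k\geq1$ marked edges is $c_k$.
\end{lemma}
{\sc Proof.} Let $K$ be the convex hull of the points of a proper set $S$. The line of a link $(b,a)\in S$ supports $K$, and $b$ is the first point of $K$ on it. So, the links are the first primitive steps of distinct edges; we mark these edges. A marked primitive edge ends at a point of $X(S)$, where no link starts, so the next edge is unmarked. Conversely, no link starts at the initial vertex of an unmarked edge. Hence a link ends there, and that link is the whole preceding edge. Thus we have a marking.

Given a marked polygon $K$, take the first primitive steps of its marked edges. By the rule, every vertex belongs to one of these links, and no link ends where another starts. Since $K\setminus\{b\}\subseteq h(b,a)$ for each of them, they form a proper set. The two constructions are mutually inverse. \hfill $\Box$

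\medskip
The edge after a long edge is always marked, and then the marks alternate up to the next long edge. So, a polygon with a long edge has exactly one marking. If we cut its sequence of edges after each long edge, a piece of $l$ edges gets $\lceil l/2\rceil$ marks. A polygon without long edges has at most two markings, each using half of the edges.

Let $\mathcal V$ be the set of primitive vectors $v=(x,y)$ with $x>0$, $y\geq0$, ordered by slope, and put $|v|=x+y$. A {\it chain} is a finitely supported function $\omega:\mathcal V\to\{0,1,\ldots\}$. Its edges are the nonzero vectors $\omega(v)v$ in this order, and its length is $|\omega|=\sum\omega(v)|v|$. Let $\kappa(\omega)$ be the number of marks obtained by marking the first edge and then following the rule. Again it is the sum of $\lceil l/2\rceil$ over the pieces. An additional cut increases such a sum by 0 or 1. In particular, changing one value $\omega(v)$ changes $\kappa(\omega)$ by at most 2. For $\beta,\lambda>0$ put
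\[Z(\beta,\lambda)=\sum_\omega\lambda^{\kappa(\omega)}e^{-\beta|\omega|}.\]
For $\lambda=1$ this is the partition function of Sinai's model \cite{sin}.

\begin{lemma}\label{l:transfer}
{\rm (a)} For all $\beta,\lambda>0$,
\[\sum_{k\geq1}u_k\lambda^k\leq3n^6(\lambda+\lambda^{-3})e^{4\beta n}Z(\beta,\lambda)^4.\]
{\rm (b)} If there are $q$ chains with $|\omega|\leq n-3$ and $\kappa(\omega)=j$, then
\[\sum_{|k-4j|\leq12}u_k\geq q^4/n^{10}.\]
\end{lemma}
{\sc Proof.} (a) Sort the edges of a polygon by quadrants and rotate them into the first one. This gives four chains of total length at most $4n$, which determine the polygon up to translation. If a marking has $k$ marks, the four values of $\kappa$ add up to a number in $[k,k+4]$. By Lemma \ref{l:mark},
\[\sum_{k\geq1}c_k\lambda^k\leq2n^2(1+\lambda^{-4})e^{4\beta n}Z(\beta,\lambda)^4,\]
and we apply \eqref{e:crude}.

(b) In each of the chains, increase $\omega((1,0))$ by 2. At least $q/n^2$ of the new chains have the same sum of edges $(x,y)$, with $x+y\leq n-1$. Any four of these, rotated by $0,\pi/2,\pi,3\pi/2$, close up to a polygon of width and height $x+y$, which fits in $G$. It has a long edge, and its marking has between $4j-12$ and $4j+8$ marks. Different quadruples give different polygons. We conclude by Lemma \ref{l:mark} and \eqref{e:crude}. \hfill $\Box$

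\medskip
To apply part (b), we need to pass from exponential weights to a bound on the length. This is done by the usual Chernoff argument.

\begin{lemma}\label{l:length}
For each $n$, let $w_n\geq0$ be a weight on chains, and put $A(\beta)=\sum w_n(\omega)e^{-\beta|\omega|}$. Fix $p\in\{1,3\}$ and $0<\varepsilon<1/6$. Suppose that $\beta=\beta(n)$ satisfies $\beta n\to\infty$, $0<A(\beta)<\infty$ and
\[\log\frac{A(t\beta)}{A(\beta)}=-\beta n\int_1^t\frac{du}{u^p}+o(\beta n)\quad\mbox{for } t=1+\varepsilon,\ 1+2\varepsilon.\]
Then $\sum_{|\omega|\leq n-3}w_n(\omega)\geq A(\beta)\,e^{(1-7\varepsilon-o(1))\beta n}$.
\end{lemma}
{\sc Proof.} Choose $\omega$ with probability proportional to $w_n(\omega)e^{-(1+\varepsilon)\beta|\omega|}$. By Markov's inequality, the probabilities of $|\omega|>n-3$ and of $|\omega|<(1-6\varepsilon)n$ are at most
\[e^{-\varepsilon\beta(n-3)}\frac{A(\beta)}{A((1+\varepsilon)\beta)}
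\quad\mbox{and}\quad
e^{\varepsilon(1-6\varepsilon)\beta n}\frac{A((1+2\varepsilon)\beta)}{A((1+\varepsilon)\beta)}.\]
Both tend to zero, because $1-6\varepsilon<u^{-p}<1$ for $1<u\leq1+2\varepsilon$. So, for large $n$ the required sum is at least $\frac12A((1+\varepsilon)\beta)e^{(1-6\varepsilon)\beta n}$. Finally, $A((1+\varepsilon)\beta)\geq A(\beta)e^{-(\varepsilon+o(1))\beta n}$. \hfill $\Box$

\section{The case of many half-planes}
For $v\in\mathcal V$ put $y_v=e^{-\beta|v|}$ and $z_v=y_v/(1-y_v)$. As $\beta\to0$,
\[E(\beta)=\sum_vy_v=\sum_s\varphi(s)e^{-\beta s}\sim\frac6{\pi^2\beta^2},\qquad
F(\beta)=\sum_vz_v=\sum_sse^{-\beta s}\sim\frac1{\beta^2}.\]
Moreover, $E(\beta)\leq F(\beta)\leq\beta^{-2}$ for all $\beta$.

\begin{lemma}\label{l:upper}
For $\lambda\leq1$ we have $Z(\beta,\lambda)\leq2\exp\sqrt{\lambda E(\beta)F(\beta)}$.
\end{lemma}
{\sc Proof.} Go through the directions in increasing order, in state 1 if the next edge is to be marked and in state 2 otherwise. In state 1, the absence of an edge, a long edge and a primitive edge have total weights $1$, $\lambda y_vz_v$ and $\lambda y_v$, and only the last changes the state. In state 2, the absence of an edge has weight 1, while an edge has total weight $z_v$ and changes the state. Therefore
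\[Z(\beta,\lambda)=\begin{pmatrix}1&0\end{pmatrix}\prod_v
\left[\begin{pmatrix}1&\lambda y_v\\0&1\end{pmatrix}\begin{pmatrix}1&0\\z_v&1\end{pmatrix}\right]
\begin{pmatrix}1\\1\end{pmatrix},\]
where the ordered product is a limit over finite subsets of $\mathcal V$. Conjugation by ${\rm diag}(1,c)$ replaces $\lambda y_v$ by $\lambda y_v/c$, $z_v$ by $cz_v$, and the last vector by $(1,c)^{T}$. A unipotent triangular $2\times2$ matrix with off-diagonal entry $u\geq0$ has Euclidean operator norm $u/2+\sqrt{1+u^2/4}\leq e^{u/2}$. Hence
\[Z(\beta,\lambda)\leq\sqrt{1+c^2}\,\exp\big((\lambda E/c+cF)/2\big),\]
and we take $c=\sqrt{\lambda E/F}\leq1$. \hfill $\Box$

\medskip
For the lower bound we need lattice vectors to be evenly spread among thin sectors. Use the coordinates $(s,y)$, where $s=x+y$, and divide the quadrant into the $J$ sectors
\[\sigma=\{(s,y):\ is/J\leq y<(i+1)s/J\},\qquad 0\leq i<J.\]
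Let $F_\sigma(\beta)$ be the sum of $e^{-\beta s}$ over the lattice vectors of $\sigma$, and let $E_\sigma(\beta)$ be the sum over the primitive ones.

\begin{lemma}\label{l:sectors}
If $J\beta^2\to0$, then
\[\sum_\sigma\left|F_\sigma(\beta)-\frac1{J\beta^2}\right|=o(\beta^{-2}),\qquad
\sum_\sigma\left|E_\sigma(\beta)-\frac6{\pi^2J\beta^2}\right|=o(\beta^{-2}).\]
\end{lemma}
{\sc Proof.} Fix $0<\varepsilon<1/2$ and consider the Farey series of order $H=\lfloor\varepsilon/\beta\rfloor$. For each $q<\varepsilon H$, at most $2q$ Farey intervals have an end with denominator $q$, and each has length at most $2/(qH)$. Their total length is at most $4\varepsilon$. So, all but at most $4\varepsilon J$ sectors contain a slope $u$ from a Farey interval $[p/q,p'/q']$ with $q,q'\geq\varepsilon H$.

Take such a sector $\sigma$. The half-open parallelogram $\Pi$ spanned by $(q,p)$ and $(q',p')$ is a fundamental domain of $\mathbb Z^2$. On $\Pi$ we have $0\leq s\leq2\varepsilon/\beta$ and $|y-us|\leq1/q+1/q'$. So, on $\Pi$ the two linear forms $y-is/J$ and $y-(i+1)s/J$ defining $\sigma$ are bounded in absolute value by
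\[\Delta=\frac2{\varepsilon H}+\frac{2\varepsilon}{\beta J}.\]
Let $U$ be the union of the cells $v+\Pi$, $v\in\sigma\cap\mathbb Z^2$. Then $F_\sigma(\beta)=e^{O(\varepsilon)}\int_Ue^{-\beta s}$, while $\int_\sigma e^{-\beta s}=1/(J\beta^2)$. On the symmetric difference of $U$ and $\sigma$ we have $s\geq0$, and one of the two forms is at most $\Delta$ in absolute value. So, the two integrals differ by at most
\[4\Delta/\beta=O(\varepsilon^{-2})+O(\varepsilon/(J\beta^2)).\]
Thus $F_\sigma(\beta)=(1+O(\varepsilon))/(J\beta^2)$ once $J\beta^2$ is small enough. Since $F(\beta)\leq\beta^{-2}$, the remaining sectors have total weight $O(\varepsilon\beta^{-2})$. As $\varepsilon$ is arbitrary, the first estimate follows.

Next, $E_\sigma(\beta)=\sum_d\mu(d)F_\sigma(d\beta)$. The quantity
\[\beta^2\sum_\sigma\big|F_\sigma(d\beta)-1/(Jd^2\beta^2)\big|\]
tends to zero for each $d$ and never exceeds $2/d^2$. Dominated convergence gives the second estimate. \hfill $\Box$

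\medskip
{\sc Proof of Theorem \ref{t:many}.} For $k\leq n^{1/8}$ the statement follows from Theorem \ref{t:few} and Stirling's formula. So, we may assume that $k>n^{1/8}$; then every fixed power of $n$ is $e^{o(k)}$. Put
\[\beta=\frac kn,\qquad\lambda=\frac{\pi^2k^6}{24n^4}.\]
Both tend to zero, and $\sqrt{\lambda E(\beta)F(\beta)}\sim k/2$. By Lemmas \ref{l:transfer}(a) and \ref{l:upper},
\[t_k(n,n)\leq2+\lambda^{-k}\sum_{i\geq1}u_i\lambda^i\leq\lambda^{-k}e^{6k+o(k)},\]
which is the required upper bound.

For the lower bound, put $j=\lfloor k/4\rfloor-3$. Since $j\beta^2\to0$, we can choose $J$ with $J/j\to\infty$ and $J\beta^2\to0$. Fix $0<\varepsilon<1/6$. By Lemma \ref{l:sectors}, there are $J'\sim J$ sectors on which, uniformly,
\[F_\sigma(t\beta)\sim\frac1{Jt^2\beta^2},\qquad E_\sigma(t\beta)\sim\frac6{\pi^2Jt^2\beta^2}\qquad(t=1,\ 1+\varepsilon,\ 1+2\varepsilon).\]
Choose $2j$ of these sectors and take in them, in increasing order, alternately a primitive vector and an arbitrary lattice vector. The chains with these edges are distinct and have $\kappa=j$. Give them weight 1 and all other chains weight 0. In the notation of Lemma \ref{l:length}, for the three values of $t$,
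\[A(t\beta)=\binom{J'}{2j}\left(\frac{6+o(1)}{\pi^2J^2t^4\beta^4}\right)^{j}=\left(\frac{e^2}{\lambda t^4}\right)^je^{o(k)}.\]
That lemma, with $p=1$, shows that at least $(e^6/\lambda)^je^{-7\varepsilon k-o(k)}$ of these chains have length at most $n-3$. Since $4j+12\leq k$, Lemma \ref{l:transfer}(b) gives
\[t_k(n,n)\geq(e^6/\lambda)^ke^{-28\varepsilon k-o(k)}.\]
It remains to let $\varepsilon\to0$. \hfill $\Box$

\section{Final computations}
When $k$ is of order $n^{2/3}$, the parameter $\lambda$ stays fixed, and the order in which individual directions follow each other matters. We handle it by iterating the Farey recursion, as in the work of Boca, Cobeli and Zaharescu \cite{bcz}.

\begin{lemma}\label{l:limit}
For each $\lambda>0$, the limit $\Lambda(\lambda)=\lim_{\beta\to0}\beta^2\log Z(\beta,\lambda)$ exists and is finite and positive. Moreover, $\Lambda(1)=\zeta(3)/\zeta(2)$.
\end{lemma}
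{\sc Proof.} For $\lambda=1$ we have
\[\log Z(\beta,1)=-\sum_v\log(1-y_v)=\sum_{d\geq1}\frac{E(d\beta)}d\sim\frac{\zeta(3)}{\zeta(2)\beta^2}.\]
In general $Z(\beta,\lambda)=Z(\beta,1)\,\mathbb E\lambda^{\kappa}$, where the values $\omega(v)$ are independent and $\mathbb P(\omega(v)\geq i)=y_v^i$. In the rest of the proof, implied constants may depend on $\lambda$.

Fix integers $B,T\geq1$ and put $H=\lfloor B/\beta\rfloor$. Delete the edges with directions $|v|>H$. Let $D$ be their number and $\kappa'$ the new value of $\kappa$. Then $|\kappa-\kappa'|\leq2D$, and $D$ is a sum of independent indicators which is independent of $\kappa'$. Hence
\[\log\mathbb E\lambda^{\kappa}-\log\mathbb E\lambda^{\kappa'}=O(\mathbb ED)=O(Be^{-B}\beta^{-2}).\]

The remaining directions $(x,y)$ correspond to the Farey fractions $y/(x+y)$ of order $H$ in $[0,1)$. Let $s_1,s_2,\ldots$ be their denominators. Cut this list into blocks of $T$ consecutive directions, leaving at most two shorter blocks at the ends. The blocks are independent, and each cut changes the number of marks by at most 1. Averaging over the $T$ possible positions of the cuts, we get
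\[\log\mathbb E\lambda^{\kappa'}=\frac1T\sum_iP(\beta s_i,\ldots,\beta s_{i+T-1})+O(H^2/T+T).\]
Here $P$ is the value of $\log\mathbb E\lambda^\kappa$ for one block. It is continuous on $[0,B]^T$, since it depends only on the probabilities $1-y_v$, $y_v(1-y_v)$, $y_v^2$ of an absent, a primitive and a long edge.

Since $\beta H\to B$, we may replace $\beta s_i$ by $Bs_i/H$ at a cost $o(H^2)$. By the recursion in Claim \ref{c:farey}, the summand is then a fixed bounded function of $(s_i/H,s_{i+1}/H)$. This function is continuous outside a countable union of lines, and thus Riemann integrable. By Claims \ref{c:farey} and \ref{c:coprime}, the sum multiplied by $\beta^2$ converges.

So, the upper and lower limits of $\beta^2\log Z(\beta,\lambda)$ are finite and differ by $O(Be^{-B}+B^2/T)$. Let $T\to\infty$ and then $B\to\infty$. The limit is positive because $\kappa$ does not exceed the number of edges, so that $Z(\beta,\lambda)\geq\prod_v(1+\min(\lambda,1)y_v)$. \hfill $\Box$

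\medskip
The determinant in the next proof is the classical one from the theory of a string loaded with point masses \cite{gk}.

\begin{lemma}\label{l:smooth}
The function $\Lambda$ is continuously differentiable, and
\[\frac1{2\zeta(2)}\leq\Lambda'(1)\leq\frac5{8\zeta(2)}.\]
\end{lemma}
{\sc Proof.} First restrict the directions to a finite subset of $\mathcal V$, and put $S(v)=1+\sum_{v'\geq v}z_{v'}$. Consider the chains whose marked edges have given directions $v_1<\cdots<v_j$. Between the first primitive steps in the directions $v_i$ and $v_{i+1}$ there is exactly one nonzero vector: the rest of a long edge, or an unmarked edge. It may be any lattice vector with direction in $[v_i,v_{i+1})$. After the step $v_j$ there is at most one vector. So, the total weight of these chains is
\[\lambda^j\,S(v_j)\prod_{i=1}^jy_{v_i}\prod_{i=1}^{j-1}\big(S(v_i)-S(v_{i+1})\big)
=\lambda^j\det\big(K(v_i,v_l)\big)_{i,l=1}^j,\]
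where $K(v,v')=\sqrt{y_vy_{v'}}\min(S(v),S(v'))$. To check the equality, take out the square roots and subtract from each row the next one.

Summing the principal minors, we get $Z=\det(I+\lambda K)$. The matrix $K$ is positive semidefinite, being the Gram matrix of the functions $\sqrt{y_v}\,{\bf 1}_{[0,S(v)]}$. Hence $Z=\prod_i(1+\lambda\xi_i)$ with all $\xi_i\geq0$, and $f_\beta(\tau)=\log Z(\beta,e^\tau)$ satisfies
\[0\leq f_\beta''\leq f_\beta'.\]
As the finite set increases to $\mathcal V$, these polynomials in $\lambda$ converge locally uniformly on $\mathbb C$, so the inequalities remain true for the full sum.

The convex functions $\beta^2f_\beta$ converge pointwise as $\beta\to0$. So, their first derivatives are locally uniformly bounded, and by the inequality so are their second derivatives. Therefore the limit is continuously differentiable, and the first derivatives converge to its derivative. In particular $\Lambda'(1)=\lim\beta^2\,\mathbb E\kappa$.

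A chain with $l$ edges, of which $l'$ are long, has $l/2\leq\kappa\leq(l+l'+1)/2$. Since $\mathbb El=E(\beta)$ and $\mathbb El'=E(2\beta)\sim E(\beta)/4$, the bounds follow. \hfill $\Box$

\medskip
{\sc Proof of Theorem \ref{t:crit}.} Define
\begin{equation}\label{e:psi}
\Psi(\tau)=6\big(2\Lambda(e^\tau)\big)^{1/3}.
\end{equation}
This function is positive and continuously differentiable. We claim that
\begin{equation}\label{e:mgf}
n^{-2/3}\log\sum_Xe^{\tau r(X)}\to\Psi(\tau),
\end{equation}
where $X$ runs over the convex subsets of $G$. This also shows that $\Psi$ is convex.

Fix $\lambda=e^\tau$ and put $\beta=(2\Lambda(\lambda)/n)^{1/3}$. Then $6\beta n=\Psi(\tau)n^{2/3}$, and by Lemma \ref{l:limit},
\[\log Z(t\beta,\lambda)\sim\frac{\beta n}{2t^2}\qquad\mbox{for each fixed } t>0.\]
Lemma \ref{l:transfer}(a) bounds the sum in \eqref{e:mgf} from above by $e^{(6+o(1))\beta n}$. In the other direction, Lemma \ref{l:length} with $p=3$, the weight $\lambda^{\kappa(\omega)}$ and arbitrarily small $\varepsilon$ gives
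\[\sum_{|\omega|\leq n-3}\lambda^{\kappa(\omega)}\geq e^{(3/2-o(1))\beta n}.\]
One value $j$ of $\kappa$ contributes at least a fraction $1/n$ of this sum. Lemma \ref{l:transfer}(b) for this $j$ gives the lower bound $e^{(6-o(1))\beta n}$, and \eqref{e:mgf} is proved.

Now apply Claim \ref{c:ge} to $r(X)$ for a uniformly chosen convex set $X$, with $v_n=n^{2/3}$ and $\Phi=\Psi-\Psi(0)$. The rate function $I$ is convex and vanishes only at $\rho=\Psi'(0)$, which proves the concentration statement. Moreover,
\[\inf_{y\leq x}I(y)=\sup_{\tau\leq0}\big(\tau x-\Psi(\tau)+\Psi(0)\big).\]
The right side is convex in $x$, and it is finite for $x\geq0$ because $\Psi>0$. So, it is continuous for $x>0$, and the upper and lower large deviation bounds for the event $r(X)\leq k$ agree. Multiplying by the number of all convex sets, which is $\exp((\Psi(0)+o(1))n^{2/3})$ by \eqref{e:mgf}, we obtain the limit for $\log t_k(n,n)$.

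Finally, $\rho=4\Lambda'(1)(2\Lambda(1))^{-2/3}$. By Lemmas \ref{l:limit} and \ref{l:smooth}, it lies between $1/2$ and $5/8$ of the number
\[\frac{2^{4/3}}{(\zeta(2)\zeta(3)^2)^{1/3}}=1.888\ldots,\]
and thus $0.94<\rho<1.19$. \hfill $\Box$

\end{document}
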